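\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aQp}{\overline{\mathbb{Q}}_p}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
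\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Modular Galois representations with prescribed open image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq 5$ be a prime. We ask which open subgroups $H\subset\PGL_2(\Z_p)$ are the projective image of the $p$-adic Galois representation of a newform. If the newform has coefficients in $\Q_p$, then $H$ must contain a conjugate of $\diag(1,-1)$. We show that in the residually reducible case this is the only constraint. Allowing larger coefficient fields, we realize every open subgroup containing such an element, apart from one explicit family of groups whose reduction normalizes a non-split Cartan subgroup. For that family we reduce the question to the existence of dihedral number fields with a given quotient of the class group. The proof is a lifting argument in which all new ramification is unipotent and lies inside $H$.
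\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a cuspidal newform of weight $k\geq2$, let $p$ be a prime, and let $\iota$ be an embedding of the coefficient field of $f$ in $\aQp$. Let $\rho_{f,\iota}:G_\Q\to\GL_2(\aQp)$ be the associated Galois representation. When $f$ does not have complex multiplication, theorems of Momose and Ribet \cite{Mom81,Rib85} show that its image is large. In particular, if $\iota$ takes values in $\Q_p$, the projective image is conjugate to an open subgroup of $\PGL_2(\Z_p)$. The subject of this paper is the converse problem: which open subgroups arise?

We call an open subgroup $H\subset\PGL_2(\Z_p)$ \emph{modular} if it is conjugate to the projective image of some $\rho_{f,\iota}$, and \emph{modular over $\Q_p$} if moreover $\iota$ can be taken to have values in $\Q_p$. We call $H$ \emph{odd} if it contains a conjugate of $c=\diag(1,-1)$. Complex conjugation shows that a group which is modular over $\Q_p$ is odd.

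One family of groups has to be set aside. Write $K_n=\ker(\PGL_2(\Z_p)\to\PGL_2(\Z/p^n))$, and write $\overline H$ for the image of $H$ in $\PGL_2(\F_p)$. We say that $H$ is \emph{of anisotropic type} if both of the following hold:
\begin{itemize}
\item $\overline H$ is dihedral of order $2m$, where $m\geq3$ divides $p+1$.
\item The first non-trivial group among the $(H\cap K_n)/(H\cap K_{n+1})$, $n\geq1$, has order $p^2$.
\end{itemize}
We prove the following.

\begin{theorem}\label{main}
Let $p\geq5$ be a prime and let $H\subset\PGL_2(\Z_p)$ be an open subgroup.
\begin{enumerate}
\item If $H$ is odd and not of anisotropic type, then $H$ is modular.
\item If $\overline H$ is contained in a Borel subgroup of $\PGL_2(\F_p)$, then $H$ is modular over $\Q_p$ if and only if it is odd.
\end{enumerate}
\end{theorem}

For example, $\langle c\rangle K_n$ is modular over $\Q_p$ for every $n$. It is not enough in the first part to assume that $H$ contains some element of order $2$ (Proposition \ref{nonexample}). We do not settle the problem for groups of anisotropic type, for which we have only a conditional statement (Proposition \ref{conditional}), and we do not treat $p=2$ or $3$.

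For elliptic curves, the determination of the possible images is Mazur's Program B \cite{Maz77}. There the answer for each $p$ is a finite list, governed by rational points on modular curves; see \cite{RSZB22,BFL26} for what is known. For newforms, images have been computed in examples, beginning with \cite{SD73}, and one can also construct modular representations by lifting residual ones. Ramakrishna \cite{Ram02} introduced the method for large residual image. It was extended to reducible representations by Hamblen and Ramakrishna \cite{HR08}, and to small images in general reductive groups by Fakhruddin, Khare and Patrikis \cite{FKP21,FKP22}; for further lifting theorems see \cite{NP26,Luo26}. The constructions of \cite{HR08,FKP21,FKP22} begin by making the image contain the whole first congruence subgroup. As far as we know, the problem of realizing a given open subgroup which does not contain $K_1$ has not been treated before.

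Here is what changes when the image is prescribed. A lifting argument adds ramification at auxiliary primes $\ell\neq p$. By Grothendieck's monodromy theorem, inertia at $\ell$ must act through elements of $H$ which are unipotent or of finite order. The graded pieces of the congruence filtration on $H$ need not be spanned by unipotent elements, so one cannot lift along that filtration. In fact the subgroup $U\subset H$ generated by all unipotent elements can have index divisible by a large power of $p$. The corresponding part of the extension has to come from ramification at $p$, or from class groups.

We therefore treat $U$ and $H/U$ separately. Suppose that $\overline H$ does not contain $\PSL_2(\F_p)$, which is the main case. We show that $U$ has a filtration whose graded pieces are abelian and spanned by unipotent elements (Lemma \ref{filtration}). We also show that $H/U$ is an extension of a group of order prime to $p$ by an abelian $p$-group of a very restricted shape (Proposition \ref{shape}). Outside anisotropic type, this abelian group can be found in the cyclotomic $\Z_p$-extension and in class groups of quadratic fields. We then show that a suitable surjection $G_\Q\to H/U$ always lifts to a geometric representation with image $H$ (Theorem \ref{embedding}). Known cases of the Fontaine--Mazur conjecture finish the proof.

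The proof of Theorem \ref{embedding} adapts two existing techniques. To control Frobenius elements at the new primes, we introduce them in pairs by a pigeonhole argument. This goes back to Neukirch \cite{Neu79}, and is the doubling method of \cite{KLR05,HR08}. To pass from a lifting modulo $p^N$ to characteristic $0$, we bound the exponent of a dual Selmer group instead of killing it, as in the relative deformation theory of \cite{FKP21}; the count of lengths in Proposition \ref{kill} is close to one in \cite{Luo26}. In both steps we use Steinberg primes $\ell\equiv1 \bmod p$ with $\val_p(\ell-1)$ held fixed, so that the error terms stay bounded. Primes of this kind appear in \cite{HR08,KT17,FKP21}.

The paper is arranged as follows. After fixing notation in \S\ref{notation}, we prove the group-theoretic results in \S\ref{groups}. In \S\ref{galois} we state the lifting theorem and construct liftings modulo $p^N$, and in \S\ref{charzero} we complete its proof. In \S\ref{finite} we realize the finite group $H/U$ over $\Q$. Theorem \ref{main} is deduced in \S\ref{deduction}, where we also discuss the groups it leaves out.

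\section{Notation and conventions}\label{notation}

Throughout, $p\geq5$ is a prime. Homomorphisms and cocycles are continuous, and subgroups of profinite groups are closed; `generated' is meant topologically.

\paragraph*{Galois groups.} For a place $v$ of $\Q$ we write $G_v\subset G_\Q$ for a decomposition group and $I_v$ for its inertia subgroup. When we produce a prime by the Chebotarev density theorem, we choose its decomposition group at the same time. For a prime $\ell\ne p$, we write $\sigma_\ell\in G_\ell$ for a lift of arithmetic Frobenius, and $\tau_\ell\in I_\ell$ for an element generating the maximal pro-$p$ quotient of $I_\ell$. The $p$-adic cyclotomic character is $\epsilon$, so $\epsilon(\sigma_\ell)=\ell$. If $\Sigma$ is a finite set of places containing $p$ and $\infty$, then $G_\Sigma$ is the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$.

\paragraph*{The group $\PGL_2$.} We put $K_0=\PGL_2(\Z_p)$, and write $T\subset K_0$ for the diagonal torus and $\PSL_2(\Z_p)$ for the image of $\SL_2(\Z_p)$. Let $\fg=\mathfrak{sl}_2(\Z_p)$ and $\fg_r=\fg/p^r\fg$, with basis
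\[ e_+=\smat0100,\qquad e_0=\smat100{-1},\qquad e_-=\smat0010. \]
The form $\tr(XY)$ on $\fg$ is perfect, and its isotropic vectors are the nilpotent matrices. If $n\geq r\geq 1$, the map $X\mapsto1+p^nX$ identifies $\fg_r$ with $K_n/K_{n+r}$. For $n\geq1$ the Frattini subgroup of $K_n$ is $K_{n+1}$.

The unipotent elements of $K_0$ are the classes of the matrices $1+X$ with $X\in\fg$ nilpotent. Such an element lies in $K_n$ exactly when $X\in p^n\fg$. Since $\fg$ is spanned by nilpotent matrices, $K_n$ is generated by unipotent elements for $n\geq1$. The group $K_0$ has no element of order $p$, because $\zeta_p+\zeta_p^{-1}\notin\Q_p$.

\paragraph*{Galois cohomology.} Let $A$ be a finite $G_\Sigma$-module of $p$-power order and $A^*$ its Cartier dual. We write $\langle\,,\rangle_v$ for the local Tate pairing. Given subgroups $\cL_v\subset H^1(G_v,A)$ for $v\in\Sigma$, let $H^1_\cL\subset H^1(G_\Sigma,A)$ be the Selmer group and $H^1_{\cL^\perp}\subset H^1(G_\Sigma,A^*)$ the dual Selmer group. We use the following consequences of Poitou--Tate duality \cite[Ch.~VIII]{NSW}.
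\begin{enumerate}
\item[(D1)] Given $y_v\in H^1(G_v,A)$ for $v\in\Sigma$, there is $h\in H^1(G_\Sigma,A)$ with $h|_{G_v}\in y_v+\cL_v$ for all $v\in\Sigma$ if and only if $\sum_v\langle y_v,\psi\rangle_v=0$ for all $\psi\in H^1_{\cL^\perp}$.
\item[(D2)] The groups of locally trivial classes in $H^2(G_\Sigma,A)$ and in $H^1(G_\Sigma,A^*)$ are dual. The same holds for $G_\Q$ and the set of all places.
\item[(D3)] (The Greenberg--Wiles formula.) We have
\[ \frac{\#H^1_\cL}{\#H^1_{\cL^\perp}}=\frac{\#H^0(G_\Q,A)}{\#H^0(G_\Q,A^*)}\prod_{v\in\Sigma}\frac{\#\cL_v}{\#H^0(G_v,A)}. \]
\end{enumerate}
We identify $\fg_r^*$ with $\fg_r(1)$ by the trace form.

\paragraph*{Modular forms.} We use the following theorem of Pan, which completes work of Skinner--Wiles, Kisin, Emerton and Hu--Tan.

\begin{theorem}[{\cite[Theorem 1.0.4]{Pan22}}]\label{FM}
Let $p\geq5$, and let $\rho:G_\Q\to\GL_2(\aQp)$ be irreducible, odd, unramified almost everywhere, and potentially semistable at $p$ with distinct Hodge--Tate weights. Then $\rho$ arises, up to twist, from a cuspidal eigenform.
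\end{theorem}

\section{Open subgroups of $\PGL_2(\Z_p)$}\label{groups}

\subsection{A filtration by unipotent elements}

\begin{lemma}\label{filtration}
Let $U\subset K_0$ be an open pro-$p$ subgroup generated by unipotent elements. For $n\geq0$, let $U_n$ be the subgroup generated by the unipotent elements of $U\cap K_n$. Then each $U_n/U_{n+1}$ is a finite elementary abelian $p$-group. If $n\geq1$ and $K_n\subset U$, then $U_n=K_n$.
\end{lemma}

\begin{proof}
The last assertion holds because $K_n$ is generated by unipotent elements. It shows that the normal subgroups $U_n$ of $U$ are open.

Let $u=1+X$ and $u'=1+Y$ be unipotent elements of $U\cap K_n$. Then $u^p=1+pX\in U_{n+1}$, so it remains to show that $u$ and $u'$ commute modulo $U_{n+1}$. We may assume that neither lies in $K_{n+1}$. Put $\kappa=\tr(XY)$. We claim that
\begin{equation}\label{kappa}
\kappa\in p^2\Z_p,\qquad [X,Y]\in p^{n+1}\fg.
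\end{equation}
This is clear if $n\geq1$. If $n=0$, the image of $U$ in $\PGL_2(\F_p)$ has order $p$, so $Y\equiv aX\bmod p$ for a unit $a$. The claim then follows from the identity $\tr((Y-aX)^2)=-2a\kappa$.

If $\kappa=0$, then $X$ and $Y$ are proportional and there is nothing to prove. Otherwise, choose a basis of $\Q_p^2$ in which $X=e_+$ and $Y=\kappa e_-$. The matrix
\[ Z=pX-[X,Y]-\frac{\kappa}{p}Y=\begin{pmatrix}-\kappa&p\\-\kappa^2/p&\kappa\end{pmatrix} \]
is nilpotent, and it lies in the original lattice $p^{n+1}\fg$ by \eqref{kappa}. Put $\beta=(1-\kappa)^{-1}$ and, in the new basis, $t=\diag(1-\kappa,\beta)$. Multiplying out gives
\[ u^{-1}u'=(u')^{\beta}\,t\,u^{-\beta},\qquad 1+Z=(u')^{-\kappa\beta/p}\,t\,u^{p\beta}. \]
The first identity shows that $t\in U$. The second then shows that $1+Z\in U$, so that $1+Z\in U_{n+1}$. Both exponents in the second identity are divisible by $p$, and therefore $t\in U_{n+1}$. As $\beta\equiv1\bmod p$, the first identity now reads $u^{-1}u'\equiv u'u^{-1}\bmod U_{n+1}$.
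\end{proof}

\subsection{Two uniform bounds}

\begin{lemma}\label{bounds}
Fix an integer $D\geq1$.
\begin{enumerate}
\item Let $0\leq a<M$. If a $K_D$-stable subgroup $V\subset\fg_M$ contains an element of order at least $p^{M-a}$, then $V\supset p^{a+6D}\fg_M$.
\item There is an integer $d_0\geq0$ such that $p^{d_0}H^1(\Gamma,\fg_M)=0$ for every $M\geq1$ and every subgroup $\Gamma\subset K_0\times\Z_p^\times$ containing $K_D\times(1+p^D\Z_p)$. Here $\Gamma$ acts through the first factor.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u=1+p^De_\pm$, then $p^D\ad e_\pm=(\Ad u-1)-\frac12(\Ad u-1)^2$. So $V$ is stable under $p^D\ad e_\pm$. The operators
\[ (\ad e_-)^i(\ad e_+)^2(\ad e_-)^j\qquad(0\leq i,j\leq2) \]
are unit multiples of the nine matrix units of $\End(\fg)$. Hence $V$ is stable under $p^{6D}\End(\fg)$, which gives the first part.

In the second part there are only finitely many groups $\Gamma$. By Lazard \cite[Ch.~V]{Laz65}, the $\Z_p$-modules $H^i(\Gamma,\fg)$ are finitely generated, and $H^1(\Gamma,\fg)\otimes\Q_p$ embeds in the Lie algebra cohomology group $H^1(\mathfrak{sl}_2\oplus\Q_p,\mathfrak{sl}_2)$. This is zero, since the Casimir operator acts invertibly. The order of $H^1(\Gamma,\fg_M)$ is therefore at most $\#H^1(\Gamma,\fg)\cdot\#H^2(\Gamma,\fg)_{\mathrm{tors}}$, which is finite and independent of $M$.
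\end{proof}

\subsection{The quotient by the unipotent elements}\label{quotient}

Let $H\subset K_0$ be an open subgroup containing $c$, and suppose that $\overline H$ does not contain $\PSL_2(\F_p)$. By Dickson's classification \cite[\S2]{Ser72}, $\overline H$ either lies in a Borel subgroup or has order prime to $p$. So $H$ has a normal Sylow pro-$p$ subgroup $P$. By the Schur--Zassenhaus theorem we can write $H=P\rtimes\Delta$ with $c\in\Delta$. The group $\Delta$ has order prime to $p$, and is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

Let $U$ be the subgroup generated by the unipotent elements of $H$. It is open and normal in $H$, and contained in $P$. Thus $H/U=(P/U)\rtimes\Delta$.

\begin{prop}\label{shape}
The group $P/U$ is abelian. If $H$ is not of anisotropic type, then $P/U=\bigoplus_{\chi\in\Xi}A_\chi$, where $A_\chi$ is a cyclic group (possibly trivial) on which $\Delta$ acts by the character $\chi:\Delta\to\{\pm1\}$. The set $\Xi$ is as follows.
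\begin{enumerate}
\item If $\Delta=\langle c\rangle$, it consists of both characters.
\item If $\Delta$ is cyclic of order greater than $2$, it consists of the trivial character.
\item If $\Delta\cong(\Z/2)^2$, it consists of two of the three non-trivial characters.
\item If $\Delta$ is dihedral of order $2m\geq6$, it consists of the character whose kernel is the group of rotations.
\item If $\Delta$ is $A_4$, $S_4$ or $A_5$, it is empty.
\end{enumerate}
\end{prop}

\begin{proof}
The group $P$ is a torsion-free analytic pro-$p$ group of dimension $3<p$. For such groups the Lazard correspondence holds in the following form \cite[Theorems A and B]{GSK09}: the set $L=\log P\subset\fg\otimes\Q_p$ is a Lie lattice, subgroups of $P$ correspond to Lie sublattices, normal subgroups correspond to ideals, and the commutator subgroup corresponds to $[L,L]$. Let $\fa=\log U$. This is a $\Delta$-stable ideal which contains every nilpotent element of $L$. In particular it contains a primitive vector of $L$.

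Choose a basis $x_1,x_2,x_3$ of $L$ which is orthogonal for the trace form. Let $\sum a_ix_i$ be a primitive nilpotent vector, and number the basis so that $a_3$ is a unit. The vector $-a_1x_1-a_2x_2+a_3x_3$ is also isotropic, so $x_3\in\fa$. The bracket $[x_1,x_2]$ is orthogonal to $x_1$ and $x_2$, so lies in $\Z_px_3$. Hence $[L,L]\subset\fa$, and $P/U$ is abelian.

For the rest, it is enough to find a $\chi$-eigenvector $x_\chi\in L$ for each $\chi\in\Xi$, in such a way that $L=\fa+\sum\Z_px_\chi$. Indeed, the elements $\exp x_\chi$ then generate $P/U$. As $\#\Delta$ is prime to $p$, both $L$ and $\fa$ are the direct sums of their isotypic parts, and a $\Delta$-stable lattice in an absolutely irreducible constituent of $\fg\otimes\Q_p$ is unique up to scaling.

Suppose that $\Delta$ is cyclic. Then $\Delta\subset T$, because the elements outside $T$ which commute with $c$ have order $2$. Write $L=L^+\oplus L^-$ for the eigenspaces of $c$, of ranks $1$ and $2$. The lattice $L^-$ contains a primitive multiple of $e_+$, so $L^-/(\fa\cap L^-)$ is cyclic. If $\#\Delta>2$, then $\Delta$ acts on $e_+$ and $e_-$ by distinct characters, so $L^-$ is spanned by nilpotent vectors and lies in $\fa$. This gives cases 1 and 2.

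In case 3, $L$ is the sum of three eigenlines, and $\fa$ contains one of them because it contains a primitive vector. In case 5, $\fg\otimes\Q_p$ is absolutely irreducible, and $\fa=L$ for the same reason.

In case 4 we have $P=H\cap K_1$. There is an orthogonal decomposition $\fg=\fg'\oplus\fg''$, where $\fg'$ is a line affording the stated character and $\fg''$ is absolutely irreducible of rank $2$. Thus $L=p^a\fg'\oplus p^b\fg''$ for some $a,b\geq1$, and we must show that $\fa$ contains a primitive vector of $p^b\fg''$.

If $m\mid p-1$, the eigenvectors in $\fg''$ of a rotation of order $m$ are defined over $\Z_p$ and are nilpotent, which suffices. Otherwise $m\mid p+1$, and the trace form on $\fg''/p$ is anisotropic. A primitive nilpotent vector $X'+X''\in\fg'\oplus\fg''$ then has both components primitive. The first non-trivial graded piece of $P$ has order $p$, $p^3$ or $p^2$ according as $a<b$, $a=b$ or $a>b$. Since $H$ is not of anisotropic type, $a\leq b$. Therefore $p^b(X'+X'')$ lies in $L$, hence in $\fa$, and so $p^bX''\in\fa$.
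\end{proof}

\section{Galois theory}\label{galois}

\subsection{An embedding problem}

Fix an integer $k\geq2$ with $k\equiv1\bmod p-1$.

\begin{definition}\label{admissible}
A homomorphism $r_v:G_v\to K_0$ is admissible if it is of one of the following types.
\begin{itemize}
\item Odd: $v=\infty$, and $r_v$ is non-trivial.
\item Minimal: $v\neq p,\infty$, and $r_v(I_v)$ is finite of order prime to $p$.
\item Steinberg: $v\neq p,\infty$, and $r_v$ is $K_0$-conjugate to a homomorphism $\smat{\epsilon}{*}{0}{1}$.
\item Ordinary of weight $k$: $v=p$, and $r_v$ is $K_0$-conjugate to a homomorphism $\smat{\alpha\epsilon^{k-1}}{*}{0}{1}$, where $\alpha$ is unramified and $\alpha\bmod p$ has order $2$.
\end{itemize}
\end{definition}

We regard the type, and in the last two cases the conjugating element, as part of the data. The next theorem is proved in this section and the following one.

\begin{theorem}\label{embedding}
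Let $H\subset K_0$ be an open subgroup, and let $U\subset H$ be an open normal pro-$p$ subgroup generated by unipotent elements. Let $\pi:G_\Q\to H/U$ be a surjection, unramified outside a finite set $S$ containing $p$ and $\infty$. Suppose that for each $v\in S$, the map $\pi|_{G_v}$ lifts to an admissible homomorphism $r_v:G_v\to H$.

Then $\pi$ lifts to a surjection $\rho:G_\Q\to H$ which is unramified almost everywhere, odd at $\infty$, and ordinary of weight $k$ at $p$.
\end{theorem}

We keep these hypotheses until the end of \S\ref{charzero}. The commutator subgroup $[H,H]$ is open, so we can fix an integer $D\geq1$ with the following properties:
\begin{itemize}
\item $K_D\subset U\cap[H,H]$.
\item $p^D$ does not divide the order of $H/[H,H]$.
\item $\val_p(\ell-1)\leq D$ for each Steinberg prime $\ell\in S$.
\end{itemize}

\begin{lemma}\label{independence}
Let $V\subset H$ be an open normal subgroup and let $\rho':G_\Q\to H/V$ be surjective. Then the image of $(\rho',\epsilon)$ contains the image of $K_D\times(1+p^D\Z_p)$.
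\end{lemma}

\begin{proof}
Taking commutators, we see that it contains the image of $[H,H]\times1$. If $e$ is the order of $H/[H,H]$, it therefore contains $(1,\epsilon(g)^e)$ for every $g\in G_\Q$. These elements cover $1\times(1+p^D\Z_p)$.
\end{proof}

We call a finite Galois extension $E/\Q$ \emph{good} if its inertia groups at $p$ are $p$-groups. Both $r_p(I_p)$ and $U$ are pro-$p$. So any finite collection of liftings of $\pi$ to finite quotients of $H$ cuts out a good extension.

\begin{lemma}\label{sah}
Let $E/\Q$ be good, let $F=E(\mu_{p^N})$, and let $A$ be a finite $\Z/p^N[\Gal(E/\Q)]$-module. Then $H^0(G_\Q,A^*)=0$, and the restriction map $H^1(G_\Q,A^*)\to\Hom(G_F,A^*)$ is injective. In particular, a non-zero class in $H^1(G_\Q,A^*)$ is locally non-zero at infinitely many primes.
\end{lemma}

\begin{proof}
Choose $\sigma\in I_p$ with $\epsilon(\sigma)=-1$. Replacing $\sigma$ by $\sigma^{p^a}$ for large $a$, we can assume that it acts trivially on $E$. It is then central in $\Gal(F/\Q)$ and acts on $A^*$ by $-1$. Hence $H^i(\Gal(F/\Q),A^*)=0$ for all $i$. Now apply inflation--restriction and the Chebotarev density theorem.
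\end{proof}

\subsection{Auxiliary primes}\label{auxiliary}

In this subsection we suppose given the following data:
\begin{itemize}
\item A good extension $E/\Q$, unramified outside a finite set $\Sigma\supset\{p,\infty\}$, and an integer $N\geq1$. We put $F=E(\mu_{p^N})$.
\item A finite $\F_p[\Gal(E/\Q)]$-module $A$, and elements $a_1,\dots,a_s$ which span $A$ over $\F_p$.
\item Elements $\gamma_1,\dots,\gamma_s\in G_\Q$ acting trivially on $A$ and on $\mu_p$.
\item Classes $y_v\in H^1(G_v,A)$ for $v\in\Sigma$.
\end{itemize}
A cohomology class has a well-defined value at any element which acts trivially on the coefficients.

\begin{lemma}\label{packet}
There exist distinct primes $w_1,\dots,w_s\notin\Sigma$, choices of $\sigma_{w_j}$ and $\tau_{w_j}$, and a class $h\in H^1(G_{\Sigma\cup\{w_1,\dots,w_s\}},A)$ such that
\[ h|_{G_v}=y_v\quad(v\in\Sigma),\qquad \sigma_{w_j}|_F=\gamma_j|_F,\qquad h(\tau_{w_j})=a_j. \]
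\end{lemma}

\begin{proof}
Fix an isomorphism of groups $\mu_p\cong\frac1p\Z/\Z$. If $G_w$ acts trivially on $A$ and $\mu_p$, then $\tau_w$ can be normalized so that
\[ \langle y,\psi\rangle_w=\psi(\sigma_w)(y(\tau_w)) \]
for all $y\in H^1(G_w,A)$ and all unramified $\psi\in H^1(G_w,A^*)$. Apply (D1), taking $\cL_v=0$ for $v\in\Sigma$ and taking $\cL_{w_j}$ to be the unramified subgroup. We find that $h$ exists provided that
\begin{equation}\label{reciprocity}
\sum_{v\in\Sigma}\langle y_v,\psi\rangle_v+\sum_{j=1}^s\psi(\sigma_{w_j})(a_j)=0\quad\text{for all }\psi\in H^1(G_\Sigma,A^*).
\end{equation}

Consider the homomorphism from $G_F^s$ to the dual of the finite group $H^1(G_\Sigma,A^*)$ which sends $(x_j)$ to $\psi\mapsto\sum_j\psi(x_j)(a_j)$. It is surjective. Indeed, a class $\psi$ killed by its image vanishes on $G_F$, because the $a_j$ span $A$, and so $\psi=0$ by Lemma \ref{sah}. We can therefore choose $x_j\in G_F$ such that \eqref{reciprocity} holds with $x_j\gamma_j$ in place of $\sigma_{w_j}$. By the Chebotarev density theorem, there are primes $w_j$ such that $\sigma_{w_j}$ agrees with $x_j\gamma_j$ on the finite extension of $F$ cut out by all the classes $\psi$.
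\end{proof}

The lemma gives no control over $h(\sigma_{w_j})$. We obtain this at the cost of doubling the number of primes.

\begin{prop}\label{doubling}
Let $b_1,\dots,b_s\in A$. There exist $2s$ distinct primes $w_j,w_j'\notin\Sigma$ and a class $h\in H^1(G_\Q,A)$, unramified outside $\Sigma$ and these primes, satisfying the following conditions:
\begin{enumerate}
\item $h|_{G_v}=y_v$ for $v\in\Sigma$.
\item For $w\in\{w_j,w_j'\}$, we have $\sigma_w|_F=\gamma_j|_F$, $h(\tau_w)=a_j$ and $h(\sigma_w)=b_j$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct sets of primes $W_m=\{w_{m,1},\dots,w_{m,s}\}$, disjoint from each other and from $\Sigma$, and classes $h_m\in H^1(G_{\Sigma\cup W_m},A)$, for $m=1,2,\dots$. Writing $\beta_{m,j}=h_m(\sigma_{w_{m,j}})$, we require:
\begin{enumerate}
\item[(a)] $h_m|_{G_v}=\frac12y_v$ for $v\in\Sigma$, and $h_m(\tau_{w_{m,j}})=a_j$ and $\sigma_{w_{m,j}}|_F=\gamma_j|_F$ for all $j$.
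\item[(b)] $h_m(\sigma_{w_{i,j}})=b_j-\beta_{i,j}$ for all $i<m$ and all $j$.
\item[(c)] $h_i(\sigma_{w_{m,j}})=b_j-\beta_{i,j}$ for all $i<m$ and all $j$.
\end{enumerate}

Suppose that $h_1,\dots,h_{m-1}$ have been constructed. The homomorphism
\[ (h_1,\dots,h_{m-1}):G_F\to A^{m-1} \]
is surjective, as one sees by evaluating it on the elements $\tau_{w_{i,j}}$. We can thus choose $\gamma_j'\in G_F\gamma_j$ with $h_i(\gamma_j')=b_j-\beta_{i,j}$ for all $i<m$. Let $E'$ be the extension of $E$ cut out by $h_1,\dots,h_{m-1}$. It is Galois over $\Q$ and of $p$-power degree over $E$, hence good.

Apply Lemma \ref{packet} to $E'$, the set $\Sigma\cup W_1\cup\dots\cup W_{m-1}$ and the elements $\gamma_j'$. As local classes take $\frac12y_v$ at $v\in\Sigma$, and at $w_{i,j}$ the unramified class with value $b_j-\beta_{i,j}$ on Frobenius. This gives $W_m$ and $h_m$.

Since $A^s$ is finite, there exist $i<m$ with $\beta_{i,j}=\beta_{m,j}$ for all $j$. Then $h=h_i+h_m$, $w_j=w_{i,j}$ and $w_j'=w_{m,j}$ have the required properties.
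\end{proof}

\subsection{Lifting modulo $p^N$}

\begin{prop}\label{finitelift}
Let $N>D$. There exist a finite set $\Sigma\supset S$, a surjection $\rho_N:G_\Sigma\to H/K_N$ lifting $\pi$, and admissible liftings $r_v:G_v\to H$ of $\rho_N|_{G_v}$ for $v\in\Sigma$, such that $\val_p(\ell-1)\leq D$ for every Steinberg prime $\ell\in\Sigma$.
\end{prop}

\begin{proof}
The groups $U_n$ of Lemma \ref{filtration} are normal in $H$, with $U_0=U$ and $U_N=K_N$. We prove the statement with $H/U_n$ in place of $H/K_N$, by induction on $n\leq N$. The case $n=0$ is our hypothesis.

Suppose that $\pi_n:G_\Sigma\to H/U_n$ has been constructed for some $n<N$, and let $A=U_n/U_{n+1}$. This is an $\F_p[H/U_n]$-module by Lemma \ref{filtration}. The group $K_D$ acts trivially on $A$: if $n<D$ then $K_D\subset U_{n+1}$, and if $n\geq D$ then $A=K_n/K_{n+1}$.

The obstruction to lifting $\pi_n$ to $H/U_{n+1}$ lies in $H^2(G_\Q,A)$. It is locally trivial everywhere, since we have the $r_v$ for $v\in\Sigma$ and unramified liftings elsewhere. By Lemma \ref{sah} and (D2), it is zero. Let $\pi'$ be a lifting. Add to $\Sigma$ any further primes at which $\pi'$ ramifies, and at each of them choose an unramified lifting $r_v$ of $\pi_n|_{G_v}$, which we regard as minimal. For $v\in\Sigma$ write
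\[ r_v\bmod U_{n+1}=y_v\cdot\pi'|_{G_v},\qquad y_v\in Z^1(G_v,A). \]

Choose unipotent elements $u_1,\dots,u_s\in U_n$ whose images $a_j$ span $A$. Choose $g_j\in K_0$ such that $g_j^{-1}u_jg_j$ is upper triangular, and put
\[ t_j=g_j\diag(1+p^D,1)g_j^{-1}\in K_D. \]
By Lemma \ref{independence} there is $\gamma_j\in G_\Q$ with $\pi_n(\gamma_j)=t_j\bmod U_n$ and $\epsilon(\gamma_j)=1+p^D$. Define $b_j\in A$ by $b_j\cdot\pi'(\gamma_j)=t_j\bmod U_{n+1}$. Apply Proposition \ref{doubling}, with $E$ the field cut out by $\pi'$. Let $h$ be a cocycle representing the resulting class, and set $\pi_{n+1}=h\cdot\pi'$.

For $v\in\Sigma$, the map $\pi_{n+1}|_{G_v}$ is the reduction of a $U_n$-conjugate of $r_v$. Let $w\in\{w_j,w_j'\}$. Then $w\equiv1+p^D\bmod p^N$, so $\val_p(w-1)=D$. Moreover $\pi_{n+1}$ sends $\sigma_w$ to $t_j$ and $\tau_w$ to $u_j$, and maps $I_w$ into $A$. As $K_N\subset U_{n+1}$, it follows that $\pi_{n+1}|_{G_w}$ is the reduction of the Steinberg homomorphism $r_w:G_w\to H$ given by
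\[ r_w(\sigma_w)=g_j\diag(w,1)g_j^{-1},\qquad r_w(\tau_w)=u_j. \]
We add these primes to $\Sigma$. Finally, $\pi_{n+1}$ is surjective because its image contains the $a_j$.
\end{proof}

\section{Lifting to characteristic $0$}\label{charzero}

With $d_0$ as in Lemma \ref{bounds}, put
\[ d=d_0+7D,\qquad M=2d+2D+1,\qquad N=2M. \]
Take $\rho_N$, $\Sigma$ and $(r_v)_{v\in\Sigma}$ as in Proposition \ref{finitelift}. For $1\leq r\leq M$, the group $G_\Sigma$ acts on $\fg_r$ through $\rho_N$. Let $F$ be the field cut out by $\rho_N$ and $\epsilon\bmod p^N$.

\subsection{Local deformation problems}

For each $v\in\Sigma$ and $n\geq M$ we define a set $\cD_v(n)$ of homomorphisms $G_v\to\PGL_2(\Z/p^n)$ lifting $r_v\bmod p^M$. For $r\leq M$ we also define a group $Z_{v,r}$ with a homomorphism $j_{v,r}:Z_{v,r}\to Z^1(G_v,\fg_r)$.

\paragraph*{Odd and minimal places.} Let $\Gamma_v=G_v$ if $v=\infty$, and $\Gamma_v=G_v/\ker(r_v|_{I_v})$ otherwise. Then $\cD_v(n)$ consists of the liftings which factor through $\Gamma_v$. We put $Z_{v,r}=Z^1(\Gamma_v,\fg_r)$ and let $j_{v,r}$ be inflation.

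\paragraph*{Steinberg and ordinary places.} We work in a basis in which $r_v=\smat{\chi_v}{*}{0}{1}$. Then $\cD_v(n)$ consists of the $K_M$-conjugates of the liftings $\smat{\chi}{*}{0}{1}$, where $\chi=\epsilon$ in the Steinberg case, and $\chi\epsilon^{1-k}$ is unramified in the ordinary case. Let $\fn_r\subset\fb_r\subset\fg_r$ be the strictly upper triangular and the upper triangular matrices. Let $Y_{v,r}\subset Z^1(G_v,\fb_r)$ be the group of cocycles whose image in $\Hom(G_v,\fb_r/\fn_r)$ is zero in the Steinberg case, and unramified in the ordinary case. We put
\[ Z_{v,r}=Y_{v,r}\oplus(\Z/p^r)e_-,\qquad j_{v,r}(y,X)=y+\partial X, \]
where $\partial X$ is the coboundary of $X$.

\begin{lemma}\label{local}
Let $v\in\Sigma$.
\begin{enumerate}
\item The reduction map $\cD_v(n+1)\to\cD_v(n)$ is surjective.
\item If $n\geq2M$, $x\in\cD_v(n)$ and $z\in j_{v,M}(Z_{v,M})$, then $(1+p^{n-M}z)x\in\cD_v(n)$.
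\item The image of $j_{v,r}$ contains all coboundaries, and its kernel is killed by $p^D$.
\item We have $\#Z_{v,r}=p^{r\nu_v}$, where $\nu_\infty=2$, $\nu_p=4$, and $\nu_v=3$ otherwise. Multiplication by $p^{M-r}$ identifies $Z_{v,r}$ with $Z_{v,M}[p^r]$, and the reduction map $Z_{v,M}\to Z_{v,r}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In the odd and minimal cases, $\Gamma_v$ has $p$-cohomological dimension at most $1$. In the Steinberg case, cocycles with values in $\mu_{p^n}$ lift by Kummer theory. In the ordinary case we first lift the character, and then use that $H^2(G_p,\fn_1)=0$. This holds because $\chi_p\bmod p$ is unramified, and so differs from $\epsilon\bmod p$.

2. Only the triangular cases need comment. The group $K_M$ centralizes $K_{n-M}/K_n$, so we may assume that $x$ is upper triangular. Twisting by an element of $Y_{v,M}$ preserves the required shape. Twisting by a coboundary is conjugation by an element of $K_{n-M}\subset K_M$.

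3. Again we need only treat the triangular cases. The coboundary of an element of $\fb_r$ has values in $\fn_r$, so lies in $Y_{v,r}$. If $y+\partial X=0$, then $X$ determines $y$, and $X$ is invariant in $\fg_r/\fb_r\cong\Z/p^r(\chi_v^{-1})$. The invariants are zero if $v=p$, and are killed by $p^D$ if $v$ is a Steinberg prime.

4. For a finite module $A$ we have $\#Z^1=\#A\cdot\#H^1/\#H^0$. At $\infty$ we have $H^1=0$, and $H^0(G_\infty,\fg_r)$ has order $p^r$. At a minimal place, $H^0(\Gamma_v,\fg_r)$ and $H^1(\Gamma_v,\fg_r)$ have the same order.

In both remaining cases the local Euler characteristic formula gives $\#Z^1(G_v,\fn_r)=p^{2r}$, since $H^2(G_v,\fn_r)$ has order $p^r$ at a Steinberg prime and is zero at $p$. This vanishing also shows that each of the $p^r$ unramified homomorphisms $G_p\to\fb_r/\fn_r$ lifts to $Y_{p,r}$. The orders are therefore as stated. The identification with $Z_{v,M}[p^r]$ is immediate from the definitions. The kernel of reduction is $Z_{v,M}[p^{M-r}]$, so surjectivity follows by counting.
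\end{proof}

\subsection{Bounding the dual Selmer group}

Let $\cL_{v,r}$ be the image of $Z_{v,r}$ in $H^1(G_v,\fg_r)$. Let $\Sel_r\subset H^1(G_\Sigma,\fg_r)$ and $\Sel_r^*\subset H^1(G_\Sigma,\fg_r(1))$ be the corresponding Selmer and dual Selmer groups. By Lemma \ref{sah} we have $H^0(G_\Q,\fg_r(1))=0$ for all $r\leq M$. So multiplication by $p^{M-r}$ gives an isomorphism
\begin{equation}\label{torsion}
H^1(G_\Sigma,\fg_r(1))\cong H^1(G_\Sigma,\fg_M(1))[p^r].
\end{equation}
Locally this map is adjoint to reduction, which carries $\cL_{v,M}$ onto $\cL_{v,r}$. It therefore identifies $\Sel_r^*$ with $\Sel_M^*[p^r]$.

\begin{lemma}\label{bigclass}
If $p^{M-1}\Sel_M^*\neq0$, then there is $\phi\in\Sel_M$ with $\phi(G_F)\supset p^d\fg_M$.
\end{lemma}

\begin{proof}
Define
\[ X_r=\Big\{(\phi,(z_v))\in Z^1(G_\Sigma,\fg_r)\times\prod_{v\in\Sigma}Z_{v,r}\ :\ \phi|_{G_v}=j_{v,r}(z_v)\text{ for all }v\in\Sigma\Big\}. \]
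Then $X_r\cong X_M[p^r]$. The map $X_r\to\Sel_r$ is surjective, and its kernel has order
\[ \frac{p^{3r}}{\#H^0(G_\Q,\fg_r)}\prod_{v\in\Sigma}\#\ker j_{v,r}. \]
For each $v$ we also have
\[ p^{r\nu_v}=\#\ker j_{v,r}\cdot\#\cL_{v,r}\cdot\frac{p^{3r}}{\#H^0(G_v,\fg_r)}. \]
Since $\sum_v(\nu_v-3)=0$, these formulae and (D3) give $\#X_r=p^{3r}\,\#\Sel_r^*$. Comparing $r=M$ with $r=M-1$, we obtain
\begin{equation}\label{rankfour}
\#(p^{M-1}X_M)=p^3\,\#(p^{M-1}\Sel_M^*)\geq p^4.
\end{equation}

Let $C\subset X_M$ be generated by three elements lying over the coboundaries of $e_+$, $e_0$ and $e_-$. Suppose that $x=(\phi,(z_v))\in X_M$ satisfies $\phi|_{G_F}=0$. Then $\phi$ is inflated from $\Gal(F/\Q)$. By Lemma \ref{independence}, this is a quotient of a group $\Gamma$ as in Lemma \ref{bounds}, so $p^{d_0}\phi$ is a coboundary. Part 3 of Lemma \ref{local} then shows that $p^{d_0+D}x\in C$.

Consequently, if the image of $X_M$ in $\Hom(G_F,\fg_M)$ were killed by $p^{M-1-d_0-D}$, we would have $p^{M-1}X_M\subset C[p]$. This contradicts \eqref{rankfour}. So for some $\phi\in\Sel_M$, the group $\phi(G_F)$ contains an element of order at least $p^{M-d_0-D}$. This group is $K_D$-stable, and we conclude by the first part of Lemma \ref{bounds}.
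\end{proof}

\begin{prop}\label{kill}
After adding to $\Sigma$ finitely many Steinberg primes $w$ with $\val_p(w-1)=D$, and without changing $\rho_N$, we can arrange that $p^{M-1}\Sel_M^*=0$.
\end{prop}

\begin{proof}
Suppose that $\psi\in\Sel_M^*$ has order $p^M$. We show that adding one such prime makes $\Sel_M^*$ strictly smaller, which is enough.

Let $\phi$ be as in Lemma \ref{bigclass}, and fix cocycles representing $\phi$ and $\psi$. By Lemma \ref{sah}, the group $\psi(G_F)$ contains an element of order $p^M$. It is $K_D$-stable by Lemma \ref{independence}, so it contains $p^d\fg_M(1)$ by Lemma \ref{bounds}.

Choose $\gamma\in G_\Q$ with $\rho_N(\gamma)=\diag(1+p^D,1)$ and $\epsilon(\gamma)=1+p^D$. The set of $x\in G_F$ such that the $e_0$-coordinate of $\phi(x\gamma)=\phi(x)+\phi(\gamma)$ is divisible by $p^{d+1}$ is either empty or a coset of a subgroup of index at least $p$. The same holds for the $e_-$-coordinate of $\psi(x\gamma)$. Since $p>2$, some $x$ lies in neither set. Choose a prime $w\notin\Sigma$ such that $\sigma_w$ agrees with $x\gamma$ on the extension of $F$ cut out by $\phi$ and $\psi$.

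We have $\val_p(w-1)=D$, and $\rho_N|_{G_w}$ is the reduction of $r_w=\diag(\epsilon,1)$. We regard $r_w$ as Steinberg. As a $G_w$-module,
\[ \fg_M=\Z/p^M(1)\,e_+\oplus\Z/p^M\,e_0\oplus\Z/p^M(-1)\,e_-, \]
and $\cL_{w,M}$ is the $H^1$ of the first summand. Its annihilator consists of the classes in $H^1(G_w,\fg_M(1))$ whose $e_-$-component, an element of $\Hom(G_w,\Z/p^M)$, is zero.

Write $B$ and $B'$ for the dual Selmer groups of level $M$ for $\Sigma$ and $\Sigma\cup\{w\}$. The $e_-$-component of $\psi|_{G_w}$ has order at least $p^{M-d}$, so
\[ [B:B\cap B']\geq p^{M-d}. \]
On the other hand, $B\cap B'$ consists of the classes in $B'$ which are unramified at $w$. So $B'/(B\cap B')$ embeds in the dual of the unramified subgroup of $H^1(G_w,\fg_M)$, which has order $p^{M+2D}$. By global reciprocity, its image annihilates $\phi|_{G_w}$, which has order at least $p^{M-d}$. Hence
\[ [B':B\cap B']\leq p^{2D+d}<p^{M-d}, \]
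and $\#B'<\#B$.
\end{proof}

\subsection{Proof of Theorem \ref{embedding}}

Enlarge $\Sigma$ as in Proposition \ref{kill}. By \eqref{torsion}, every class in $\Sel_M^*$ now has image zero in $H^1(G_\Sigma,\fg_1(1))$. Using Lemma \ref{sah}, add finitely many further primes so that no non-zero class of $H^1(G_\Sigma,\fg_1(1))$ is locally trivial at every place of $\Sigma$. At these primes we take $r_v$ to be unramified and regard it as minimal, so that $\Sel_M^*$ does not change.

We construct homomorphisms $\rho_n:G_\Sigma\to\PGL_2(\Z/p^n)$ for $n\geq N$, starting with $\rho_N$, such that
\[ \rho_n|_{G_v}\in\cD_v(n)\quad(v\in\Sigma),\qquad \rho_{n+1}\equiv\rho_n\bmod p^{n+1-M}. \]
Given $\rho_n$, choose liftings $x_v\in\cD_v(n+1)$ of the $\rho_n|_{G_v}$. The obstruction to lifting $\rho_n$ is then locally trivial, so it vanishes by (D2). Let $\rho':G_\Sigma\to\PGL_2(\Z/p^{n+1})$ be a lifting, and write $x_v=(1+p^ny_v)\rho'|_{G_v}$ with $y_v\in Z^1(G_v,\fg_1)$. For each $\psi\in\Sel_M^*$ we have
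\[ \sum_{v\in\Sigma}\langle p^{M-1}y_v,\psi\rangle_v=\sum_{v\in\Sigma}\langle y_v,\psi\bmod p\rangle_v=0. \]
By (D1) and part 3 of Lemma \ref{local}, there is $\phi\in Z^1(G_\Sigma,\fg_M)$ such that $\phi|_{G_v}-p^{M-1}y_v$ lies in the image of $j_{v,M}$ for all $v\in\Sigma$. By part 2 of that lemma, we can take $\rho_{n+1}=(1+p^{n+1-M}\phi)\rho'$.

The $\rho_n$ converge to a homomorphism $\rho:G_\Sigma\to K_0$ with $\rho\equiv\rho_N\bmod p^{M+1}$. It takes values in $H$, lifts $\pi$, and surjects onto $H/K_{D+1}$. As $K_{D+1}$ is the Frattini subgroup of $K_D$, its image is $H$. It is odd, since it agrees with $r_\infty$ modulo $p$. Finally, $\rho|_{G_p}\bmod p^n$ lies in $\cD_p(n)$ for all $n\geq M$. By compactness of $K_M$, one conjugating element works for all $n$, and so $\rho|_{G_p}$ is ordinary of weight $k$. \qed

\section{Realizing the finite quotient}\label{finite}

In this section $H=P\rtimes\Delta$ and $U$ are as in \S\ref{quotient}. We say that a surjection $\delta:G_\Q\to\Delta$ is \emph{adapted} if it is unramified at $p$, and sends both Frobenius at $p$ and complex conjugation to conjugates of $c$.

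\begin{lemma}\label{locallifts}
Let $\pi:G_\Q\to H/U$ be a surjection satisfying the following conditions:
\begin{enumerate}
\item The induced map $\delta:G_\Q\to\Delta$ is adapted.
\item For each prime $\ell\neq p$, the group $\pi(I_\ell)$ has order prime to $p$.
\item The group $\pi(G_p)$ is abelian.
\end{enumerate}
Then the hypotheses of Theorem \ref{embedding} hold for infinitely many $k$.
\end{lemma}

\begin{proof}
For $\ell\neq p$, the group $G_\ell/\ker(\pi|_{I_\ell})$ has $p$-cohomological dimension at most $1$. Since $U$ is pro-$p$, the map $\pi|_{G_\ell}$ has a minimal lifting. In the same way $\pi|_{G_\infty}$ has an odd lifting.

The prime-to-$p$ part of $\pi(G_p)$ has order $2$. By the Schur--Zassenhaus theorem, after conjugating in $H$ we may assume that it is $\langle c\rangle$. Then $\pi(G_p)\subset\langle c\rangle\times(P/U)^c$. As $p$ is odd, $(P/U)^c$ is the image of $P^c=P\cap T$, and
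\[ P\cap T=\{\diag(x,1):x\in1+p^a\Z_p\} \]
for some $a\geq1$. By local class field theory, $\pi|_{I_p}$ is the composite of $\epsilon$ with a homomorphism from $\Z_p^\times$ to the cyclic $p$-group $(P/U)^c$. It therefore agrees with $\diag(\epsilon^{k-1},1)$ for infinitely many positive multiples $k-1$ of $(p-1)p^{a-1}$. For such $k$, the ratio of $\pi|_{G_p}$ and $\diag(\epsilon^{k-1},1)$ is unramified. It lifts to $\diag(\alpha,1)$, where $\alpha$ is an unramified character sending Frobenius into $-(1+p^a\Z_p)$. We take $r_p=\diag(\alpha\epsilon^{k-1},1)$.
\end{proof}

To construct $\pi$ we need three known existence results.
\begin{enumerate}
\item[(E1)] (Yamamoto \cite[Part I, Theorem 2]{Yam70}.) Let $n\geq1$. There are infinitely many real quadratic fields, and infinitely many imaginary ones, whose class group contains an element of order $n$ and in which finitely many given primes have prescribed decomposition types.
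\item[(E2)] (See \cite[\S9.2]{NSW}.) Let $C$ be a finite $G_\Q$-module, and let $S$ be a finite set of places whose decomposition groups in the splitting field of $C^*$ are cyclic. Then $H^1(G_\Q,C)\to\bigoplus_{v\in S}H^1(G_v,C)$ is surjective.
\item[(E3)] Let $\Delta$ be $A_4$, $S_4$ or $A_5$. Any homomorphisms $G_v\to\Delta$ given at finitely many places are, up to conjugacy, the restrictions of a surjection $G_\Q\to\Delta$. This follows from Saltman's approximation theorem for generic extensions \cite[\S5]{Sal82}, since Noether's problem over $\Q$ has a positive answer for these groups (for $A_5$ see \cite{Mae89}). Surjectivity is forced by prescribing Frobenius classes at extra primes.
\end{enumerate}

\begin{prop}\label{realize}
If $H$ is not of anisotropic type, then there is a surjection $\pi$ as in Lemma \ref{locallifts}.
\end{prop}

\begin{proof}
Write $P/U=\bigoplus_{\chi\in\Xi}A_\chi$ as in Proposition \ref{shape}. For each non-trivial $\chi\in\Xi$, use (E1) to choose a quadratic field $F_\chi$ whose class group surjects onto $A_\chi$. We take $F_\chi$ real with $p$ split if $\chi(c)=1$, and imaginary with $p$ inert if $\chi(c)=-1$. We take these fields to be distinct.

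We first find an adapted surjection $\delta$ such that $\chi\circ\delta$ cuts out $F_\chi$ for each non-trivial $\chi\in\Xi$. In cases 1 and 3 of Proposition \ref{shape}, the fields $F_\chi$ determine such a $\delta$. In case 5 we use (E3).

In case 4 write $\Delta=C\rtimes\langle s\rangle$, where $C$ is the group of rotations, taking $s=c$ if $c\notin C$. Let $G_\Q$ act on $C$ through the map $G_\Q\to\langle s\rangle$ defined by $F_\chi$. The liftings of this map to $\Delta$ correspond to cocycles with values in $C$. We prescribe local classes as follows.
\begin{itemize}
\item If $c=s$, we take the zero class at $p$ and at $\infty$.
\item If $c\in C$, then $G_p$ and $G_\infty$ act trivially on $C$. At $p$ we take the unramified homomorphism sending Frobenius to $c$, and at $\infty$ the homomorphism sending complex conjugation to $c$.
\item At one further prime, split in $F_\chi$ and not dividing $p\#\Delta$, we take an unramified homomorphism onto $C$.
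\end{itemize}
The module $C^*$ is unramified at the two finite places, so (E2) gives $\delta$. Case 2 is treated in the same way, with $C=\Delta$ and trivial action.

We next choose cocycles $h_\chi\in Z^1(G_\Q,A_\chi)$. For $\chi\neq1$, take an unramified cyclic extension of $F_\chi$ with group $A_\chi$. By class field theory it is Galois over $\Q$ with group $A_\chi\rtimes\{\pm1\}$, and this defines $h_\chi$. For $\chi=1$, take a surjection $G_\Q\to A_\chi$ factoring through the cyclotomic $\Z_p$-extension. Put $\pi=(\sum_\chi h_\chi)\cdot\delta$.

Each $h_\chi$ maps $\ker\delta$ onto $A_\chi$, because $\#\Delta$ is prime to $p$. The characters $\chi$ are distinct, so the $\Delta$-submodule $\pi(\ker\delta)$ is all of $P/U$, and $\pi$ is surjective. For $\ell\neq p$ the $h_\chi$ vanish on $I_\ell\cap\ker\delta$, which gives condition 2. Finally $\pi(I_p)$ is contained in $(P/U)^\Delta$, which is central in $H/U$. This gives condition 3.
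\end{proof}

\section{Proof of the main theorem}\label{deduction}

\begin{lemma}\label{modularity}
Under the hypotheses of Theorem \ref{embedding}, the group $H$ is modular, by a newform of weight $k$. If $\overline H$ lies in a Borel subgroup, then $H$ is modular over $\Q_p$.
\end{lemma}

\begin{proof}
Let $\rho$ be as in that theorem. By Tate's theorem that $H^2(G_\Q,\Q/\Z)=0$ \cite[\S6]{Ser77}, it lifts to $\widetilde\rho:G_\Q\to\GL_2(\aQp)$ with image a finite central extension of $H$. An open subgroup of this image maps injectively to $H$, so $\widetilde\rho$ is unramified almost everywhere.

If $\overline H$ lies in a Borel subgroup, which we may take to be upper triangular, we choose the lifting more carefully. Consider the matrices in $\GL_2(\Z_p)$ which are congruent to $\smat{*}{*}{0}{1}$ modulo $p$ and have determinant in $\mu_{p-1}$. They form a group which maps isomorphically onto the inverse image of the Borel subgroup in $K_0$. So in this case we can take $\widetilde\rho$ to have values in $\GL_2(\Z_p)$.

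In either case,
\[ \widetilde\rho|_{G_p}\cong\begin{pmatrix}\alpha\epsilon^{k-1}&*\\0&1\end{pmatrix}\otimes\eta \]
for a character $\eta$, which has values in $\Z_p^\times$ in the second case. Write $\eta|_{I_p}=\eta_0\circ\epsilon$ and twist $\widetilde\rho$ by the global character $(\eta_0\circ\epsilon)^{-1}$. Then $\widetilde\rho|_{G_p}$ is ordinary, hence semistable \cite{PR94}, and its Hodge--Tate weights differ by $k-1$. Moreover $\widetilde\rho$ is odd, and it is irreducible because $H$ is open.

By Theorem \ref{FM}, a twist of $\widetilde\rho$ by an integer power of $\epsilon$ is isomorphic to $\rho_{f,\iota}$ for a newform $f$ of weight $k$. In the second case the traces of Frobenius lie in $\Q_p$. These generate the coefficient field, so $\iota$ has values in $\Q_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be odd and not of anisotropic type. After conjugation we may assume that $c\in H$. If $\overline H$ does not contain $\PSL_2(\F_p)$, then Proposition \ref{realize} and Lemmas \ref{locallifts} and \ref{modularity} show that $H$ is modular, in infinitely many weights. They also show that it is modular over $\Q_p$ if $\overline H$ lies in a Borel subgroup. Such a group is never of anisotropic type, and we have already noted that oddness is necessary. This proves the second part.

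Suppose now that $\overline H\supset\PSL_2(\F_p)$. For $p\geq5$, a closed subgroup of $\SL_2(\Z_p)$ which surjects onto $\SL_2(\F_p)$ is the whole group \cite[Ch.~IV, \S3.4]{Ser68}. Hence either $H=\PGL_2(\Z_p)$, or $H=\PSL_2(\Z_p)$ and $p\equiv1\bmod4$. In each case $H$ is the only subgroup of $K_0$ with its reduction.

The group $\PGL_2(\Z_p)$ is realized by the newform of the elliptic curve $y^2+y=x^3-x$, whose mod $p$ representation is surjective for every $p$ \cite[\S5.5]{Ser72}. Zywina \cite[\S1.2]{Zyw15} gives a newform of weight $3$ and level $27$, with coefficient field $\Q(i)$, whose projective mod $p$ image is $\PSL_2(\F_p)$ for all $p\geq7$. When $p\equiv1\bmod4$ its coefficient field embeds in $\Q_p$, and so it realizes $\PSL_2(\Z_p)$.

There remains $H=\PSL_2(\Z_5)$. We apply Theorem \ref{embedding} with $U=K_1$, so that $H/U\cong A_5$. By (E3) there is a surjection $\pi:G_\Q\to H/U$, unramified at $5$, under which Frobenius at $5$ and complex conjugation have order $2$. All involutions in $A_5$ are conjugate. So $\pi$ has an odd lifting at $\infty$, and at $5$ it has a lifting conjugate to $\diag(\alpha\epsilon^4,1)$ with $\alpha$ unramified quadratic.

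Let $\ell\neq5$. If $\pi(I_\ell)$ has order prime to $5$, there is a minimal lifting, as in Lemma \ref{locallifts}. Otherwise the soluble group $\pi(G_\ell)$ is cyclic of order $5$ or dihedral of order $10$, and lies in a Borel subgroup. It has no non-trivial normal $\ell$-subgroup, so $\pi$ is tamely ramified at $\ell$ and $\pi(I_\ell)$ has order $5$. The relation $\sigma_\ell\tau_\ell\sigma_\ell^{-1}=\tau_\ell^\ell$ in the tame quotient shows that $\pi|_{G_\ell}$ is conjugate to $\smat{\epsilon}{*}{0}{1}\bmod5$. By Kummer theory it has a Steinberg lifting, which takes values in $H$ because $H\supset K_1$. Lemma \ref{modularity} completes the proof.
\end{proof}

\subsection{The remaining groups}

For groups of anisotropic type, only Proposition \ref{realize} is missing.

\begin{prop}\label{conditional}
Let $H=P\rtimes\Delta$ be odd and of anisotropic type, with $U$ as in \S\ref{quotient}. Suppose that there is an adapted surjection $G_\Q\to\Delta$, cutting out a field whose class group has $P/U$ as a $\Delta$-equivariant quotient. Then $H$ is modular.
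\end{prop}

\begin{proof}
By the Schur--Zassenhaus theorem, the corresponding unramified abelian extension has Galois group $(P/U)\rtimes\Delta=H/U$ over $\Q$. The resulting surjection is unramified at $p$ and satisfies the conditions of Lemma \ref{locallifts}. Now apply Lemma \ref{modularity}.
\end{proof}

We do not know how to construct such fields in general. We end by showing that an element of order $2$, which any modular group must contain, is not sufficient.

\begin{prop}\label{nonexample}
Let $T'\subset K_0$ be the image of the unit group of the unramified quadratic extension of $\Z_p$, and let $H_n=T'K_n$. Then $H_n$ contains an element of order $2$, but is not modular for large $n$.
\end{prop}

\begin{proof}
We have $T'\cong\Z/(p+1)\times\Z_p$, which gives the first assertion. For $n\geq2$, let $\theta:H_n\to H_2/K_2\to\Z/p$ be the projection to the $p$-part. It kills the elements of finite order. It also kills the unipotent elements: they lie in $K_2$, because the Lie algebra of $T'$ modulo $p$ contains no non-zero nilpotent.

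Suppose that $\rho_n:G_\Q\to H_n$ is a surjection coming from a newform of weight $k_n$. By Grothendieck's monodromy theorem, each element of $\rho_n(I_\ell)$, for $\ell\neq p$, is unipotent or of finite order. So $\theta\circ\rho_n$ is unramified outside $p$, and must be ramified at $p$.

Suppose that this happens for infinitely many $n$. As $G_p$ is finitely generated, a subsequence of the $\rho_n|_{G_p}$ converges uniformly to a homomorphism $r:G_p\to T'$ with $\theta\circ r$ ramified. Then $\Ad r=1\oplus\eta\oplus\eta^{-1}$, where $\eta$ is an infinitely ramified character with values in the units of norm $1$ of the unramified quadratic extension of $\Q_p$. The Sen weight $w$ of $\eta$ is non-zero and has trace zero, so $w^2$ is not a square in $\Q_p$. But the Sen polynomial varies continuously \cite{Sen88}, and that of $\Ad\rho_n|_{G_p}$ is $X(X^2-(k_n-1)^2)$. Thus $w^2$ is a limit of squares of integers, a contradiction.
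\end{proof}

\begin{thebibliography}{RSZB22}

\bibitem[BFL26]{BFL26} M.~Bisatt, L.~Furio and D.~Lombardo. Explicit $p$-adic Hodge theory for elliptic curves and non-split Cartan images. arXiv:2603.04021.

\bibitem[FKP21]{FKP21} N.~Fakhruddin, C.~Khare and S.~Patrikis. Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations. \emph{Duke Math. J.} 170 (2021).

\bibitem[FKP22]{FKP22} N.~Fakhruddin, C.~Khare and S.~Patrikis. Lifting and automorphy of reducible mod $p$ Galois representations over global fields. \emph{Invent. Math.} 228 (2022).

\bibitem[GSK09]{GSK09} J.~Gonz\'alez-S\'anchez and B.~Klopsch. Analytic pro-$p$ groups of small dimensions. \emph{J. Group Theory} 12 (2009).

\bibitem[HR08]{HR08} S.~Hamblen and R.~Ramakrishna. Deformations of certain reducible Galois representations, II. \emph{Amer. J. Math.} 130 (2008).

\bibitem[KLR05]{KLR05} C.~Khare, M.~Larsen and R.~Ramakrishna. Constructing semisimple $p$-adic Galois representations with prescribed properties. \emph{Amer. J. Math.} 127 (2005).

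\bibitem[KT17]{KT17} C.~Khare and J.~Thorne. Automorphy of some residually $S_5$ Galois representations. \emph{Math. Z.} 286 (2017).

\bibitem[Laz65]{Laz65} M.~Lazard. Groupes analytiques $p$-adiques. \emph{Publ. Math. IH\'ES} 26 (1965).

\bibitem[Luo26]{Luo26} Y.~Luo. Lifting mod $p$ Galois representations over global fields. arXiv:2612.44356.

\bibitem[Mae89]{Mae89} T.~Maeda. Noether's problem for $A_5$. \emph{J. Algebra} 125 (1989).

\bibitem[Maz77]{Maz77} B.~Mazur. Rational points on modular curves. In \emph{Modular functions of one variable V}, Lecture Notes in Math. 601, Springer, 1977.

\bibitem[Mom81]{Mom81} F.~Momose. On the $l$-adic representations attached to modular forms. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981).

\bibitem[Neu79]{Neu79} J.~Neukirch. On solvable number fields. \emph{Invent. Math.} 53 (1979).

\bibitem[NP26]{NP26} S.~Nikoloski and S.~Patrikis. Lifting mod $p^n$ Galois representations. arXiv:2610.23579.

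\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg. \emph{Cohomology of number fields}. Second edition, Springer, 2008.

\bibitem[Pan22]{Pan22} L.~Pan. The Fontaine--Mazur conjecture in the residually reducible case. \emph{J. Amer. Math. Soc.} 35 (2022).

\bibitem[PR94]{PR94} B.~Perrin-Riou. Repr\'esentations $p$-adiques ordinaires. \emph{Ast\'erisque} 223 (1994).

\bibitem[Ram02]{Ram02} R.~Ramakrishna. Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur. \emph{Ann. of Math.} 156 (2002).

\bibitem[Rib85]{Rib85} K.~Ribet. On $l$-adic representations attached to modular forms II. \emph{Glasgow Math. J.} 27 (1985).

\bibitem[RSZB22]{RSZB22} J.~Rouse, A.~Sutherland and D.~Zureick-Brown. $\ell$-adic images of Galois for elliptic curves over $\Q$. \emph{Forum Math. Sigma} 10 (2022).

\bibitem[Sal82]{Sal82} D.~Saltman. Generic Galois extensions and problems in field theory. \emph{Adv. Math.} 43 (1982).

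\bibitem[SD73]{SD73} H.~P.~F.~Swinnerton-Dyer. On $\ell$-adic representations and congruences for coefficients of modular forms. In \emph{Modular functions of one variable III}, Lecture Notes in Math. 350, Springer, 1973.

\bibitem[Sen88]{Sen88} S.~Sen. The analytic variation of $p$-adic Hodge structure. \emph{Ann. of Math.} 127 (1988).

\bibitem[Ser68]{Ser68} J.-P.~Serre. \emph{Abelian $\ell$-adic representations and elliptic curves}. Benjamin, 1968.

\bibitem[Ser72]{Ser72} J.-P.~Serre. Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques. \emph{Invent. Math.} 15 (1972).

\bibitem[Ser77]{Ser77} J.-P.~Serre. Modular forms of weight one and Galois representations. In \emph{Algebraic number fields (Durham, 1975)}, Academic Press, 1977.

\bibitem[Yam70]{Yam70} Y.~Yamamoto. On unramified Galois extensions of quadratic number fields. \emph{Osaka J. Math.} 7 (1970), 57--76.

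\bibitem[Zyw15]{Zyw15} D.~Zywina. Modular forms and some cases of the inverse Galois problem. arXiv:1508.07916.

\end{thebibliography}

\end{document}
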